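# A Maximum Principle for Equilibria in Saturated Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massai, Como, and Fagnani described all solutions of the saturated linear equation $x=S_0^w(P^\top x+c)$, and decided when the solution is unique, for every non-negative matrix $P$ with spectral radius at most one. We give a short proof of this theorem in full generality. It consists of one chain of inequalities, written at a node where the gap between two equilibria is largest relative to the Perron vector, followed by the intersection of a line with a box. The same inequalities give their other two theorems, on the invariance of the saturated nodes and on the jumps of the equilibrium. They also place the non-uniqueness set inside finitely many globally defined Lipschitz graphs.

## 1. Introduction

In many network models, agents respond linearly to their neighbors until they reach a floor or a ceiling. A bank passes on the money it receives, but it pays neither a negative amount nor more than it owes. A player raises her effort when her peers do, but only within her means. Whether such rules determine a single outcome is a basic question, since multiple outcomes allow a small shock to have a large effect.

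The common mathematical form of these models is

$$
x=S_0^w(P^\top x+c),\qquad \big(S_0^w(a)\big)_i=\min\{\max\{a_i,0\},w_i\}. \tag{1}
$$

The matrix $P\in\mathbb R_+^{n\times n}$ and the vector $w\in\mathbb R_+^n$ form the *network*, and $c\in\mathbb R^n$ is the *exogenous flow*. Solutions of (1) are called *equilibria*, and $\mathcal X(c)$ denotes their set.

In finance, (1) extends the clearing model of Eisenberg and Noe [8]. For non-negative flows and stochastic matrices, uniqueness has been studied through the graph of liabilities [6, 10] and through concavity [15]; more general division rules are treated in [7]. Acemoglu, Ozdaglar, and Tahbaz-Salehi [1, 2] allow flows of either sign and prove generic uniqueness in connected networks with stochastic weights. The irreducible stochastic case is also solved in [13], using an associated monotone dynamical system. In game theory, (1) describes the Nash equilibria of quadratic network games with complementarities and bounded actions [5]; sufficient conditions for uniqueness appear in [3].

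The complete answer for spectral radius $\rho(P)\le1$ is due to Massai, Como, and Fagnani [12, Theorem 2], and theirs is the only proof we know at this level of generality. They compare an equilibrium with the maximal one, sort the nodes into five groups, and deduce that the saturated nodes do not depend on the equilibrium. They then restrict the equation to the remaining nodes. The cases $\rho(P)<1$ and $\rho(P)=1$ are treated separately, the latter through the strict decrease of the spectral radius on proper principal submatrices.

This paper replaces those steps with a single comparison principle, Lemma 1, and makes three contributions.

1. We prove the characterization of equilibria and of their uniqueness (Theorem 2) directly from Lemma 1, with no assumption beyond $\rho(P)\le 1$.
2. We obtain the invariance of the saturated nodes (Theorem 1) from the same lemma. It is no longer a prerequisite for uniqueness.
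3. We recover the description of the discontinuities (Theorem 3), with graphs that are Lipschitz and globally defined.

Our three theorems are numbered like their counterparts in [12]. No result of that paper is used, and the only non-elementary input is the Perron–Frobenius theorem, which is needed just to state Theorem 2.

As to method, the arguments of [1, 2, 12] aggregate inequalities over all nodes and then analyze the case of equality. Here we inspect one extremal node. The sign of the gap at that node removes both saturations at once, so there are no cases to distinguish and no submatrix to examine. The device itself is classical. It is the discrete maximum principle behind Taussky's theorem on diagonally dominant matrices [16], and Kennan [11] uses an extremal ratio to prove uniqueness for concave maps. From [12] we keep the reduction to strongly connected components, the intersection of a line with a box, and the limiting argument for Theorem 3(ii)–(iii). The representation of unordered sets as Lipschitz graphs is familiar from monotone dynamics [9], and the extension formula we use is McShane's [14].

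Section 2 proves the comparison principle and the invariance theorem. Section 3 proves the main theorem and depends only on Sections 2.1 and 2.2. Section 4 studies the dependence on the flow, and Section 5 concludes.

**Notation.** Inequalities between vectors are entrywise, and $x<y$ means $x_i<y_i$ for every $i$. Lower and upper limits of vectors are also entrywise. The all-one vector is $\mathbf 1$. The graph of $P$ has a link from $j$ to $i$ when $P_{ji}>0$. We call $P$ *irreducible* if this graph is strongly connected, which includes every $1\times1$ matrix.

## 2. Structural properties of equilibria

### 2.1. Existence and decomposition into classes

The right-hand side of (1) is a continuous, order-preserving map of the box $\{0\le x\le w\}$ into itself. Its iterates from $0$ increase, its iterates from $w$ decrease, and every equilibrium lies between the two sequences. Their limits are therefore a least equilibrium $\underline x(c)$ and a greatest equilibrium $\overline x(c)$. In particular, $\mathcal X(c)$ is never empty.

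We use the Perron–Frobenius theorem in the following form [4, Chapter 2].

**Proposition 1.** *If $P$ is non-negative and irreducible, then $\rho(P)$ is a simple eigenvalue of $P$, and there are vectors $p>0$ and $\pi>0$ with $Pp=\rho(P)p$ and $P^\top\pi=\rho(P)\pi$.*

For a general $P$, let $\mathcal V_1,\dots,\mathcal V_s$ be its *classes*, that is, the strongly connected components of its graph. Order them so that the blocks of $P$ satisfy $P^{(kl)}=0$ for $k>l$, and write $x^{(l)}$ for the restriction of a vector $x$ to $\mathcal V_l$. Each $P^{(ll)}$ is irreducible. We denote its spectral radius by $\rho_l$ and its Perron vectors by $p^{(l)}$ and $\pi^{(l)}$. Since $P$ is block triangular, $\rho(P)=\max_l\rho_l$. The class $\mathcal V_l$ is *critical* if $\rho_l=1$, and *final* if no link leaves it.

The flow entering $\mathcal V_l$ from outside is

$$
b^{(l)}(c,x)=c^{(l)}+\sum_{k<l}P^{(kl)\top}x^{(k)},
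$$

and (1) is equivalent to

$$
x^{(l)}=S_0^{w^{(l)}}\Big(P^{(ll)\top}x^{(l)}+b^{(l)}(c,x)\Big),\qquad l=1,\dots,s. \tag{2}
$$

Thus $x^{(l)}$ is an equilibrium of the irreducible network $(P^{(ll)},w^{(l)})$, with a flow determined by $c$ and the earlier blocks. Since equilibria always exist, every solution of the first $l$ equations in (2) extends to a solution of all of them.

### 2.2. A comparison principle

The following lemma is the core of the paper.

**Lemma 1.** *Let $P$ be irreducible with $\rho(P)\le1$. Let $c\le d$, $x\in\mathcal X(c)$, and $y\in\mathcal X(d)$. If $x\not\le y$, then*

$$
\rho(P)=1,\qquad c=d,\qquad x=P^\top x+c,\qquad y=P^\top y+d .
$$

**Proof.** Put $t=\max_i\,(x_i-y_i)/\pi_i>0$, so that $x-y\le t\pi$. Call a node *tight* if it attains this maximum. At a tight node $i$ we have $0\le y_i<x_i\le w_i$. Since $x_i>0$ and $y_i<w_i$, equation (1) gives

$$
x_i\le (P^\top x+c)_i,\qquad y_i\ge (P^\top y+d)_i. \tag{3}
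$$

Therefore

$$
t\pi_i=x_i-y_i\ \le\ \sum_jP_{ji}(x_j-y_j)+c_i-d_i\ \le\ t\sum_jP_{ji}\pi_j\ =\ \rho(P)\,t\pi_i\ \le\ t\pi_i ,
$$

and equality holds throughout. The first equality makes both relations in (3) equalities. The second gives $c_i=d_i$ and shows that every $j$ with $P_{ji}>0$ is tight. The last gives $\rho(P)=1$.

Tightness thus propagates backward along links. The graph is strongly connected, so every node is tight, and the conclusions hold at every node. ∎

Take $c=d$ and exchange $x$ and $y$ if necessary. The lemma then says that *if an irreducible network with $\rho(P)\le 1$ has two distinct equilibria, then $\rho(P)=1$ and both solve the unsaturated linear equation.*

### 2.3. Invariance of the saturated nodes

Following [12], call a network *non-expansive* if $\rho(P)\le1$ and every critical class is final. At an equilibrium $x$, node $i$ is a *deficit*, *exposed*, or *surplus* node according to whether its inflow $(P^\top x+c)_i$ lies below, in, or above $[0,w_i]$.

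**Theorem 1.** *In a non-expansive network, all equilibria for a given flow have the same deficit, exposed, and surplus nodes.*

**Proof.** Let $x,y\in\mathcal X(c)$. We show by induction on $l$ that $b^{(l)}(c,x)=b^{(l)}(c,y)$ and that one of the following holds:

- (a) $x^{(l)}=y^{(l)}$;
- (b) $\mathcal V_l$ is critical, and on $\mathcal V_l$ the two inflows equal $x^{(l)}$ and $y^{(l)}$, respectively.

A class $\mathcal V_k$ with $k<l$ and $P^{(kl)}\ne0$ is not final, hence not critical, so it satisfies (a). This gives $b^{(l)}(c,x)=b^{(l)}(c,y)$. Lemma 1, applied to (2), then gives (a) or (b).

In case (a), the two inflows agree on $\mathcal V_l$. In case (b), every node of $\mathcal V_l$ is exposed in both equilibria. ∎

**Remark 1.** The displayed definition of the three types in [12] omits the term $P_{ii}x_i$ from the inflow. The proof covers that convention too. In case (a) the modified inflows still agree. In case (b) the modified inflow at $x$ is $(1-P_{ii})x_i$, and likewise at $y$. It lies in $[0,w_i]$ because $P^{(ll)\top}\pi^{(l)}=\pi^{(l)}$ forces $P_{ii}\le1$.

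## 3. Uniqueness and geometry of equilibria

We now prove the main theorem of [12]. It constructs all equilibria, one class at a time.

**Theorem 2.** *Let $\rho(P)\le1$ and $c\in\mathbb R^n$. Fix a class $\mathcal V_l$ and the blocks $x^{(1)},\dots,x^{(l-1)}$ of an equilibrium $x$, and put $b=b^{(l)}(c,x)$. Let $\mathcal Y$ be the set of $l$-th blocks of all equilibria that begin with these blocks.*

*(i) If $\rho_l<1$, then $\mathcal Y$ is a single point.*

*(ii) If $\rho_l=1$, then $\mathcal Y$ has more than one point if and only if*

$$
p^{(l)\top}b=0\qquad\text{and}\qquad
\min_{i\in\mathcal V_l}\frac{\nu_i}{\pi^{(l)}_i}+\min_{i\in\mathcal V_l}\frac{w_i-\nu_i}{\pi^{(l)}_i}>0. \tag{4}
$$

*Here $\nu$ is any solution of $\nu=P^{(ll)\top}\nu+b$, and the first condition guarantees that one exists. When (4) holds,*

$$
\mathcal Y=\left\{\nu+\alpha\pi^{(l)}:\ -\min_{i\in\mathcal V_l}\frac{\nu_i}{\pi^{(l)}_i}\le\alpha\le\min_{i\in\mathcal V_l}\frac{w_i-\nu_i}{\pi^{(l)}_i}\right\}. \tag{5}
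$$

**Proof.** By (2), $\mathcal Y$ is the nonempty set of equilibria of $(P^{(ll)},w^{(l)})$ with flow $b$. Let

$$
\mathcal H=\{z:\ z=P^{(ll)\top}z+b\},\qquad \mathcal L=\{z:\ 0\le z\le w^{(l)}\}.
$$

Saturation fixes the points of $\mathcal L$, so $\mathcal H\cap\mathcal L\subseteq\mathcal Y$. If $|\mathcal Y|>1$, each point of $\mathcal Y$ can be paired with a different one, and Lemma 1 gives $\rho_l=1$ and $\mathcal Y=\mathcal H\cap\mathcal L$. This proves (i). It also shows that $|\mathcal Y|>1$ if and only if $|\mathcal H\cap\mathcal L|>1$.

Let $\rho_l=1$. By Proposition 1, the matrix $I-P^{(ll)\top}$ has kernel $\mathbb R\pi^{(l)}$, and its range is the orthogonal complement of $p^{(l)}$. Hence $\mathcal H$ is empty unless $p^{(l)\top}b=0$, in which case it is the line $\nu+\mathbb R\pi^{(l)}$. Solving $0\le\nu+\alpha\pi^{(l)}\le w^{(l)}$ for $\alpha$ identifies $\mathcal H\cap\mathcal L$ with the right-hand side of (5). That set has more than one point exactly when the inequality in (4) holds. ∎

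**Remark 2.** Both parts are conditional on the earlier blocks, which is the meaning of "iteratively" in [12]. For part (i) this cannot be avoided in general. With $P=\begin{bmatrix}1&1\\0&0\end{bmatrix}$, $w=\mathbf 1$, and $c=0$, the equilibria are the points $(t,t)$ with $0\le t\le1$, although $\rho_2=0$. In a non-expansive network, the proof of Theorem 1 shows that $b$ is the same for all equilibria, so the conditioning can be dropped.

## 4. Continuity and jumps of equilibria

Let $\mathcal U$ be the set of flows with a unique equilibrium, denoted $x(c)$, and let $\mathcal M=\mathbb R^n\setminus\mathcal U$. We first extend Lemma 1 to reducible networks.

**Proposition 2.** *Let $\rho(P)\le1$, $c\le d$, $x\in\mathcal X(c)$, and $y\in\mathcal X(d)$. Suppose that $x\not\le y$, and let $l$ be the first index with $x^{(l)}\not\le y^{(l)}$. Then $\mathcal V_l$ is critical, $c^{(l)}=d^{(l)}$, and $p^{(l)\top}b^{(l)}(c,x)=0$.*

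**Proof.** By the choice of $l$,

$$
b^{(l)}(d,y)-b^{(l)}(c,x)\ \ge\ d^{(l)}-c^{(l)}\ \ge\ 0 .
$$

So Lemma 1 applies to (2). It shows that $\rho_l=1$ and that the left-hand side vanishes, whence $c^{(l)}=d^{(l)}$. It also gives $x^{(l)}=P^{(ll)\top}x^{(l)}+b^{(l)}(c,x)$. Multiplying by $p^{(l)\top}$ proves the last claim. ∎

In particular, a strict increase of the flow orders all equilibria:

$$
c<d\quad\Longrightarrow\quad \overline x(c)\le\underline x(d). \tag{6}
$$

Let $m$ be the number of critical classes. It equals the number of basic classes in the sense of [12] if $\rho(P)=1$, and it is zero if $\rho(P)<1$.

**Theorem 3.** *Let $\rho(P)\le1$.*

*(i) The set $\mathcal M$ is contained in the union of $m$ graphs $\{u+\varphi_l(u)\mathbf 1:\ u\in\mathbf 1^\perp\}$, where each $\varphi_l:\mathbf 1^\perp\to\mathbb R$ is $1$-Lipschitz for the maximum norm. This union is closed and has Lebesgue measure zero.*

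*(ii) The map $c\mapsto x(c)$ is continuous on $\mathcal U$.*

*(iii) For every $c^*\in\mathcal M$,*

$$
\liminf_{c\in\mathcal U,\ c\to c^*}x(c)=\underline x(c^*),\qquad
\limsup_{c\in\mathcal U,\ c\to c^*}x(c)=\overline x(c^*).
$$

**Proof.** For each critical class, define

$$
\mathcal Z_l=\{c:\ p^{(l)\top}b^{(l)}(c,x)=0\ \text{ for some }x\in\mathcal X(c)\}.
$$

This set contains $0$. Proposition 2 with $c=d$ shows that the $m$ sets $\mathcal Z_l$ cover $\mathcal M$.

No two points of $\mathcal Z_l$ satisfy $c<d$. Indeed, (6) would give $b^{(l)}(c,x)<b^{(l)}(d,y)$ for all $x\in\mathcal X(c)$ and $y\in\mathcal X(d)$, and two such vectors cannot both be orthogonal to $p^{(l)}>0$. Consequently, any two points $u+t\mathbf 1$ and $u'+t'\mathbf 1$ of $\mathcal Z_l$, with $u,u'\in\mathbf 1^\perp$, satisfy $|t-t'|\le\|u-u'\|_\infty$. It follows that

$$
\varphi_l(u)=\inf\big\{t'+\|u-u'\|_\infty:\ u'\in\mathbf 1^\perp,\ u'+t'\mathbf 1\in\mathcal Z_l\big\}
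$$

is finite and $1$-Lipschitz, and that it equals $t$ whenever $u+t\mathbf 1\in\mathcal Z_l$. Its graph therefore contains $\mathcal Z_l$. The graph is closed and meets each line parallel to $\mathbf 1$ once, so it has measure zero by Fubini's theorem. This proves (i).

Next, let $c_k\to c^*$ and $x_k\in\mathcal X(c_k)$. The sequence $x_k$ is bounded, and by continuity of (1) all its limit points belong to $\mathcal X(c^*)$. For $c^*\in\mathcal U$ this proves (ii).

For $c^*\in\mathcal M$, the same observation places both limits in (iii) between $\underline x(c^*)$ and $\overline x(c^*)$. By (i), the line $c^*+\mathbb R\mathbf 1$ has at most $m$ points in $\mathcal M$. Hence $c^*\pm\varepsilon\mathbf 1\in\mathcal U$ for all small $\varepsilon>0$, and (6) gives

$$
x(c^*-\varepsilon\mathbf 1)\le\underline x(c^*),\qquad x(c^*+\varepsilon\mathbf 1)\ge\overline x(c^*).
$$

Letting $\varepsilon\downarrow0$ proves (iii). ∎

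**Remark 3.** The graphs built in [12] express one coordinate of $c$ in terms of the others, on a subset of a coordinate hyperplane. That form also follows. Each $\mathcal Z_l$ is closed, by the limit-point argument above, and membership in it depends only on $c^{(1)},\dots,c^{(l)}$. Outside the earlier sets $\mathcal Z_k$, Proposition 2 shows that the blocks $x^{(1)},\dots,x^{(l-1)}$ are unique. They are continuous functions of $c^{(1)},\dots,c^{(l-1)}$ there, by (ii) applied to the first $l-1$ classes. Solving $p^{(l)\top}b^{(l)}=0$ for one entry of $c^{(l)}$ then exhibits $\mathcal Z_l\setminus\bigcup_{k<l}\mathcal Z_k$ as the graph of a continuous function. The union of these $m$ graphs is the closed set $\bigcup_l\mathcal Z_l$, which contains $\mathcal M$.

The next example shows that coordinate graphs cannot always be chosen globally defined.

**Example 1.** Let $P=\begin{bmatrix}1&1\\0&1\end{bmatrix}$ and $w=\mathbf 1$, so that $m=2$. By Theorem 2,

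$$
\mathcal M=\{c_1=0\}\ \cup\ \{c_1<0,\ c_2=0\}\ \cup\ \{c_1>0,\ c_2=-1\}.
$$

Suppose that two coordinate graphs of functions on $\mathbb R$ cover $\mathcal M$. The vertical line requires a graph $c_1=f(c_2)$, which meets each of the two half-lines at most once. The other graph must then have the form $c_2=g(c_1)$, with $g$ jumping from $0$ to $-1$ at the origin. So the two functions cannot both be continuous.

## 5. Conclusion

In an irreducible network with spectral radius at most one, the largest relative gap between two equilibria propagates to every node and forces both to solve the linear equation. This one fact gives the uniqueness criterion and the description of all equilibria in [12]. It also gives the invariance of the saturated nodes and, applied to two ordered flows, the structure of the jumps.

Lemma 1 uses the spectral hypothesis only in its last inequality. For $\rho(P)>1$ its conclusion can fail: with $n=1$, $P=2$, $w=1$, and $-1<c<0$, the equilibria are $0$, $-c$, and $1$, as noted in [12]. That regime requires a different argument.
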